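\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,text={6.5in,9.5in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Hypothesis}{Hypothesis}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ul}{\underline{\lambda}_{2}}
\newcommand{\ol}{\overline{\lambda}_{2}}

\title{Which Homoclinic Branches Snake in Three Dimensions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
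\maketitle

\begin{abstract}
A snaking branch of homoclinic orbits stays bounded in phase and parameter space while its orbits become infinitely long. The existing theory derives this behaviour from assumptions on a family of heteroclinic cycles. We study the converse problem for vector fields in $\R^3$ with no symmetry or conserved quantity. If the growing part of the orbits follows a persistent hyperbolic set, we prove that it follows finitely many periodic orbits, each of which either spans a disc or is joined to another one by an annulus. Both cases occur. A single periodic orbit can therefore carry a snake only if it is unknotted and untwisted, and the snaking scenario for negative Floquet multipliers cannot occur in $\R^3$. We then determine which multi-around homoclinic orbits snake near cycles between a periodic orbit and a co-rotating saddle-focus. Depending on a sign and on an explicit eigenvalue ratio, either all branches of $N$-homoclinic orbits with $N\geq2$ are compact, or there are infinitely many snakes for every $N$.
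\end{abstract}

{\bf AMS subject classifications.} 34C37, 37C29, 37G20, 57K10

\section{Introduction}

This paper concerns the global continuation of homoclinic orbits in families of differential equations in $\R^3$. Homoclinic orbits to a hyperbolic equilibrium $E$ have codimension one, so in two-parameter families they come in curves. Such a curve may remain bounded and still have no end, because the orbits grow without limit. The best known instance is {\sl homoclinic snaking}: the parameters oscillate, and the orbits develop an ever longer plateau on which they wind about a periodic orbit $P$.

Snaking was first understood in reversible Hamiltonian systems, where it organises localised patterns \cite{WC,BKLSW}. For the Swift--Hohenberg equation it has since been proved with computer assistance \cite{BDL}. In a three-dimensional system without such structure it was found numerically, see \cite{KR}, and Knobloch, Rie{\ss} and Vielitz \cite{KRV} proved it under hypotheses on a family of EtoP cycles. These cycles consist of an EtoP connection, which runs from $E$ to $P$, and a PtoE connection, which runs back. The main hypothesis is that the PtoE connections form a loop, along which their point of departure travels around $P$. The paper \cite{KRV} treats positive and negative Floquet multipliers. It leaves open the multi-around homoclinic orbits, which follow the cycles several times.

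These results give sufficient conditions for snaking, and they raise two questions. First, what can a plateau look like? Could $P$ be any periodic orbit of saddle type, or be replaced by a horseshoe? Second, if one snake is present, which of the other homoclinic orbits nearby snake as well?

Our main result, Theorem~\ref{t:plateau}, answers the first question for hyperbolic plateaus. We assume no heteroclinic cycle, no transversality and no smoothness of the branch. We only assume that the plateau lies in a hyperbolic set which persists over the parameter range. Then the plateau is never chaotic: it consists of finitely many periodic orbits. Push each of them off itself along its unstable manifold. The resulting curve either bounds an embedded disc in the complement of these orbits, or bounds an embedded annulus together with a second such curve. The snakes of \cite{KRV} are of the first type. Snakes of the second type have two plateaus, and we construct them with every knot type.

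For a single periodic orbit $P$ this gives a test which involves $P$ alone. If $P$ is knotted or twisted, then no branch snakes about it. Negative multipliers force an odd twist. Hence the hypotheses of the snaking theorem for negative multipliers, \cite[Theorem~4.1]{KRV}, cannot be satisfied in $\R^3$.

Theorem~\ref{t:multi} answers the second question in the setting of \cite{KRV}, when $E$ is a saddle-focus that rotates in the same sense as $P$. There are $N$-homoclinic orbits for every $N$. Their global behaviour is decided by a sign $\sigma$ and a number $\Delta$, which for constant eigenvalues is the product of the saddle indices of $E$ and $P$. If $\sigma=-1$ or $\Delta>1$, then all branches with $N\geq2$ are compact. If $\sigma=1$ and $\Delta<1$, then there are infinitely many snakes for every $N\geq 2$. The second case has no counterpart in the known results for reversible systems, where multi-pulses lie on isolas \cite{KLSW,Br}.

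Both proofs use integers that cannot change along a branch. For Theorem~\ref{t:plateau} these are linking numbers with small rectangles made of stable and unstable manifolds, followed by a homotopy class which we estimate with the Thurston norm \cite{Th,Ga}. For Theorem~\ref{t:multi} they are the winding numbers of the strands of a multi-around orbit about each other.

The closest earlier result on the first question is due to Aougab et al.\ \cite{Ao}. They discovered that topology can prevent snaking, and showed that nonorientable rolls cannot snake in the Swift--Hohenberg equation. The short argument in Section~\ref{s:neg} carries their idea over to $\R^3$. Linking and twisting have long been used in the continuation of periodic orbits \cite{AY,GHS}, and the description of boundary points in Lemma~\ref{l:periodic} goes back to Newhouse and Palis \cite{NP}. As to the second question, one-homoclinic orbits near an EtoP cycle are studied in \cite{Ra,CKKOR,KnR}, and the recurrent dynamics near one such cycle in \cite{BLMP,SM}. Lohse and Rodrigues \cite{LR} find multi-around orbits near a cycle with a tangency when $E$ has real eigenvalues. These works are local in the parameters, whereas snaking depends on the whole loop of cycles. Numbers of statements in \cite{KRV} refer to its arXiv version.

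Section~\ref{s:setup} contains the hypotheses and the results. Theorem~\ref{t:plateau} is proved in Section~\ref{s:plateau}, and negative multipliers are discussed in Section~\ref{s:neg}. In Section~\ref{s:return} we study the return map near a loop of cycles, and in Section~\ref{s:multi} we prove Theorem~\ref{t:multi}. Section~\ref{s:examples} shows that all cases of both theorems occur.

\section{Setup and main results}\label{s:setup}

Let $Q=J_1\times J_2$ be a closed rectangle, and let
\begin{equation}\label{e:system}
\dot x=f(x,\lambda),\qquad x\in\R^3,\quad \lambda=(\lambda_1,\lambda_2)\in Q,
\end{equation}
be a smooth family. Throughout, $E=0$ is a hyperbolic equilibrium for all $\lambda\in Q$.

We consider pairs $(\lambda,\gamma)$, where $\gamma$ is a homoclinic orbit to $E$ at the parameter value $\lambda$. Two pairs are close if the parameters are close and, after a time shift, the solutions are uniformly close on $\R$. We regard $\gamma$ as a closed curve through $E$ and write $|\gamma|$ for its length. A {\sl branch} is a connected set of pairs whose orbits lie in a common bounded set. A {\sl snake} is a branch on which $|\gamma|$ is unbounded.

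Every snake contains a sequence $(\lambda^k,\gamma_k)$ such that $\lambda^k\to\lambda^*$, $|\gamma_k|\to\infty$, and the normalised arc length measures on $\gamma_k$ converge weakly to a probability measure $\fm$. We call such a measure a {\sl plateau} of the snake.

\begin{Hypothesis}\label{h:persist}
The plateau $\fm$ is carried by a compact, locally maximal hyperbolic set $\Lambda$ of $f(\cdot,\lambda^*)$, which contains no equilibria and has one-dimensional strong stable and strong unstable bundles. The set $\Lambda$ persists over $Q$: there is a continuous family of orbit equivalences $H_\lambda$, $\lambda\in Q$, from $\Lambda$ onto sets of the same kind for $f(\cdot,\lambda)$, with $H_{\lambda^*}={\rm id}$.
\end{Hypothesis}

The set $\Lambda$ may be a periodic orbit, a suspended horseshoe, or a finite union of such sets. By structural stability, persistence is automatic if $Q$ is a sufficiently small neighbourhood of $\lambda^*$.

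Let $P$ be a periodic orbit of saddle type. Its local unstable manifold meets the boundary of a thin tubular neighbourhood in two parallel curves if the multipliers are positive, and in one curve if they are negative. Let $\ell(P)$ be one such curve, oriented so that it runs along $P$ in the direction of the flow. The {\sl twist} of $P$ is the linking number $\lk(\ell(P),P)$. For negative multipliers $\ell(P)$ bounds a M\"obius strip with core $P$, and the twist is odd.

\begin{Theorem}\label{t:plateau}
Let $\fm$ be a plateau of a snake, and assume Hypothesis~\ref{h:persist}. Then the support of $\fm$ consists of finitely many periodic orbits $P_1,\dots,P_s$. Let $X\subset S^3=\R^3\cup\{\infty\}$ be the complement of thin open tubular neighbourhoods of these orbits. For each $i$, one of the following holds.
\begin{enumerate}
\item The curve $\ell(P_i)$ bounds an embedded disc in $X$. In this case $P_i$ is unknotted, has twist zero and positive multipliers, and is split from the other $P_j$.
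\item For some $j\neq i$ there is an embedded oriented annulus in $X$ with oriented boundary $\ell(P_i)+\ell(P_j)$.
\end{enumerate}
\end{Theorem}

Both alternatives occur, the second one with any embedded annulus; see Section~\ref{s:examples}. For $s=1$ only the first is possible.

\begin{Corollary}\label{c:one}
Let $P$ be a periodic orbit of saddle type that persists over $Q$. If a snake has a plateau carried by $P$, then $P$ is unknotted, has twist zero, and has positive Floquet multipliers.
\end{Corollary}

Now we turn to multi-around orbits. Suppose that $P$ persists over $Q$, has period $2\pi$, positive multipliers, and Floquet exponents $-\beta<0<\alpha$. Near $P$ we use Fenichel coordinates, cf.\ \cite[Lemma~2.2]{KRV}. After a change of time the equation reads
\begin{equation}\label{e:fenichel}
\dot v^c=1,\qquad \dot v^s=(-\beta+A^s)v^s,\qquad \dot v^u=(\alpha+A^u)v^u,\qquad A^{s},A^u=O(|v^s|+|v^u|),
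\end{equation}
with $v^c\in S^1=\R/2\pi\Z$ and $|v^s|,|v^u|\leq\delta$, where $\delta$ is a sufficiently small constant. Set $\Sigma^{in}=\{v^s=\delta\}$ and $\Sigma^{out}=\{v^u=\delta\}$, and let $0\in{\rm int}\,J_1$.

\begin{Hypothesis}\label{h:loop}
\begin{enumerate}
\item The eigenvalues at $E$ are $\mu$ and $-\rho\pm i\omega$, with $\mu,\rho,\omega>0$.
\item One branch of $W^u(E)$ first meets $\Sigma^{in}$ at $(v^c,v^u)=(h^c(\lambda),\lambda_1)$, with $h^c$ smooth.
\item There is a smooth function $z:S^1\times J_1\to{\rm int}\,J_2$ with the following property. For $(\theta,\lambda)$ near the graph $\lambda_2=z(\theta,\lambda_1)$, a smooth sheet of $W^s(E)$ meets $\Sigma^{out}$ in the points $(v^c,v^s)=(\theta,g(\theta,\lambda))$, where
\[
g(\theta,\lambda)=-c(\theta,\lambda)\,\bigl(\lambda_2-z(\theta,\lambda_1)\bigr),\qquad c>0 .
\]
\item The critical points of $z(\cdot,0)$ are nondegenerate. Its minimum $\ul$ and its maximum $\ol$ are each attained at one point.
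\end{enumerate}
\end{Hypothesis}

All eigenvalues and exponents may depend on $\lambda$. Up to a change of parameters, this is the setting of \cite[Section~2]{KRV}, with the additions that $E$ is a saddle-focus and that the global extrema are unique. The technical Hypothesis~2.6\,(ii) of that paper is not needed. EtoP cycles exist for $\lambda\in\{0\}\times I_2$, where $I_2=[\ul,\ol]$.

The loop of cycles determines two signs. Put $\sigma=1$ if the points of $\Sigma^{out}$ just above the graph of $g$ leave $E$ along the branch in (ii), and $\sigma=-1$ if those just below do. Next, choose a coordinate $\xi\in\C$ on $W^s_{loc}(E)$ in which the linearisation is $\dot\xi=(-\rho+i\omega)\xi$. For fixed $\lambda$ the flow carries the graph of $g$ to a small circle $|\xi|={\rm const}$. Put $n=1$ if $\arg\xi$ increases with $\theta$, and $n=-1$ if it decreases. We call the case $n=1$ {\sl co-rotating}. Finally, set
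\begin{equation}\label{e:Delta}
r_1=\frac{\beta\omega}{\mu},\qquad r_2=\frac{\alpha\omega}{\rho},\qquad
\Delta=\frac{r_1(0,\ul)}{\min_{\lambda_2\in I_2}r_2(0,\lambda_2)} .
\end{equation}
For constant eigenvalues, $\Delta=(\beta/\alpha)(\rho/\mu)$.

An {\sl $N$-homoclinic orbit} starts along the branch in (ii) and passes $N$ times from $\Sigma^{in}$ to $\Sigma^{out}$. After each passage it follows the sheet in (iii) towards $E$. The first $N-1$ times it leaves again along the branch in (ii), and the last time it lies in the sheet. We lift $h^c$ to $\R$ and start each passage with $v^c$ near $h^c(\lambda)$. Let $\theta_0,\dots,\theta_{N-1}\in\R$ be the values of $v^c$ at the exits, so that $\theta_j/2\pi$ counts windings about $P$. We denote by $\cH_N(\epsilon)$ the set of $N$-homoclinic pairs with
\begin{equation}\label{e:near}
\theta_j\geq1/\epsilon,\qquad|\lambda_2-z(\theta_j,\lambda_1)|\leq\epsilon\qquad\text{for all } j .
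\end{equation}
These are the $N$-homoclinic orbits near the cycles. The snake of \cite[Theorem~2.1]{KRV} belongs to $N=1$.

\begin{Theorem}\label{t:multi}
Assume Hypothesis~\ref{h:loop} and $n=1$. For all sufficiently small $\epsilon>0$ and every $N\geq2$ the following holds.
\begin{enumerate}
\item The set $\cH_N(\epsilon)$ is not empty.
\item If $\sigma=-1$ or $\Delta>1$, then every connected component of $\cH_N(\epsilon)$ is compact.
\item If $\sigma=1$ and $\Delta<1$, then $\cH_N(\epsilon)$ contains infinitely many pairwise disjoint closed snakes. On each of them $\theta_0,\dots,\theta_{N-2}$ are bounded, $\lambda_1$ is bounded away from zero, $\theta_{N-1}$ takes all large values, and
\[
\lambda_2=z(\theta_{N-1},\lambda_1)+O(e^{-\beta\theta_{N-1}}).
\]
\end{enumerate}
\end{Theorem}

In case (ii), a component is an isola if it is a regular curve on which the inequalities \eqref{e:near} are strict. In case (iii), the parameter $\lambda_2$ sweeps across the whole snaking interval with each new winding, as it does on the primary snake.

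\section{Plateau analysis}\label{s:plateau}

In this section we prove Theorem~\ref{t:plateau}. Let $(\lambda^k,\gamma_k)$ be a sequence on the snake that defines $\fm$.

\begin{Lemma}\label{l:periodic}
The support of $\fm$ is a finite union of periodic orbits.
\end{Lemma}

\begin{proof}
Call $x\in\Lambda$ an {\sl inner point} if $\Lambda$ accumulates at $x$ from both sides along $W^{uu}(x)$, and from both sides along $W^{ss}(x)$. We first show that no inner point lies in the support of $\fm$.

Let $x$ be an inner point, and let $\Sigma_\lambda$ be a small disc centred at $H_\lambda(x)$ and orthogonal to the vector field. For $y\in\Lambda$ near $x$, the local stable and unstable manifolds of the orbit through $H_\lambda(y)$ meet $\Sigma_\lambda$ in arcs $s_\lambda(y)$ and $u_\lambda(y)$. These depend continuously on $(\lambda,y)$ in the $C^1$ topology, and each stable arc crosses each unstable arc in exactly one point. Since $Q$ is compact, the required closeness of $y$ to $x$ is independent of $\lambda$.

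Choose points $a_\pm\in\Lambda\cap W^{uu}(x)$ close to $x$ and on opposite sides of it, and likewise $b_\pm\in\Lambda\cap W^{ss}(x)$. Following $s_\lambda(a_+)$, $u_\lambda(b_+)$, $s_\lambda(a_-)$ and $u_\lambda(b_-)$ from one crossing to the next gives a closed curve $c_\lambda$, which depends continuously on $\lambda\in Q$. Every point of $c_\lambda$ tends to $H_\lambda(\Lambda)$ in forward or in backward time. So no homoclinic loop to $E$ meets $c_\lambda$, and $\lk(\gamma,c_\lambda)$ is constant on the snake.

For $\lambda$ near $\lambda^*$ the curve $c_\lambda$ bounds a rectangle in $\Sigma_\lambda$ which contains a disc of fixed size about $H_\lambda(x)$. The flow crosses this rectangle in one direction only. Hence for large $k$ the orbit $\gamma_k$ crosses it exactly $|\lk(\gamma_k,c_{\lambda^k})|$ times, and this number does not depend on $k$. The length of $\gamma_k$ in a fixed neighbourhood of $x$ is therefore bounded, and $x\notin\operatorname{supp}\fm$.

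Next, the finite measure $\fm/|f|$ is invariant under the flow at $\lambda^*$. Indeed, the integral of $f\cdot\nabla\phi/|f|$ with respect to arc length vanishes on $\gamma_k$ for every test function $\phi$ supported near $\Lambda$, and we can pass to the limit. Thus $\fm$-almost every point is recurrent and is not an inner point. It remains to show that such points lie on finitely many periodic orbits.

Suppose that one side of $W^{uu}(x)$ is free of points of $\Lambda$ near $x$; the other case follows by time reversal. Fix a small $\epsilon_0>0$, and let $G$ be the set of points of $\Lambda$ for which one side of the strong unstable manifold is free up to the distance $\epsilon_0$. By expansion, the forward orbit of $x$ eventually stays in $G$. Three sufficiently close points of $G$ cannot lie on three different local stable manifolds. Otherwise, by the local product structure, the middle one would have points of $\Lambda$ on both sides within the distance $\epsilon_0$. So $G$ is covered by finitely many local stable manifolds. The orbit of $x$ returns to one of them after arbitrarily long times. By contraction it converges to a periodic orbit, which is determined by that local stable manifold. If $x$ is recurrent, it lies on this periodic orbit.
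\end{proof}

Let $P_1,\dots,P_s$ be the orbits in the support, so that $\fm(P_i)>0$. By isotopy extension we may change coordinates, smoothly in $\lambda$ and trivially at $\lambda^*$, so that their continuations do not move. Then all loops of the snake are freely homotopic in the complement of the link $P_1\cup\dots\cup P_s$. Choose thin closed tubular neighbourhoods $N_i'\subset{\rm int}\,N_i$ of $P_i$, with the $N_i$ disjoint from each other and from $E$. Let $X=S^3\setminus\bigcup_i{\rm int}\,N_i'$. On the torus $\partial N_i'$ we have the curve $\ell_i=\ell(P_i)$ and a meridian $e_i$.

We recall two results. For a compact oriented surface $F$, let $\chi_-(F)$ be the sum of $-\chi$ over its components of negative Euler characteristic. For $Z\in H_2(X,\partial X;\Z)$ let $\|Z\|$ be the minimum of $\chi_-$ over properly embedded oriented surfaces in the class $Z$.
\begin{enumerate}
\item The function $\|\cdot\|$ extends to a seminorm on $H_2(X,\partial X;\R)$, whose null space is spanned by integral classes \cite[Theorem~1]{Th}.
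\item If $Z$ is represented by a continuous map $(F,\partial F)\to(X,\partial X)$, then $\|Z\|\leq\chi_-(F)$ \cite[Corollary~6.18]{Ga}.
\end{enumerate}
Since $H_2(X)$ is generated by the boundary tori, the map $\partial:H_2(X,\partial X)\to H_1(\partial X)$ is injective.

\begin{Lemma}\label{l:norm}
There is an integral class $Z$ with $\|Z\|=0$ and $\partial Z=\sum_i d_i\ell_i$, where all $d_i>0$.
\end{Lemma}

\begin{proof}
A {\sl passage} is a maximal arc of $\gamma_k$ in some $N_i$ that meets $N_i'$. The length of $\gamma_k$ outside the interiors of the $N_i'$ is $o(|\gamma_k|)$, and every passage contributes a fixed positive amount to it. So the number of passages is $o(|\gamma_k|)$.

In the discs normal to $P_i$ we use polar coordinates, and we measure the angle from the unstable direction at $\lambda^*$. For large $k$ the local stable and unstable manifolds of $P_i$ stay within the angle $\pi/4$ of the coordinate axes. An orbit cannot cross them, so its angle changes by at most $\pi$ during a passage. Hence a passage is homotopic in $N_i\setminus P_i$, with fixed endpoints, to $\ell_i^m$ preceded and followed by paths of bounded length in $X$. Here $m\geq0$, and $m+1$ is comparable to the length of the passage. Let $M_{i,k}$ be the sum of the exponents $m$ over all passages through $N_i$. Since $\fm(P_i)>0$, we have
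\begin{equation}\label{e:M}
C^{-1}|\gamma_k|\leq M_{i,k}\leq C|\gamma_k|\qquad\text{for large }k .
\end{equation}

The group $\pi_1(X)$ is generated by finitely many conjugates of meridians. In these generators, a based loop of length $l$ in $X$ is a word of length at most $C(l+1)$. So $\gamma_k$ is freely homotopic to a product of $o(|\gamma_k|)$ factors. These are one conjugate of $\ell_i^m$ for each passage, and otherwise conjugates of $e_i^{\pm1}$. On the other hand, $\gamma_k$ is freely homotopic to $\gamma_1$, which is a fixed product of conjugates of the $e_i^{\pm1}$.

Comparing the two, we obtain a product of $o(|\gamma_k|)$ conjugates of loops in $\partial X$ that is trivial in $\pi_1(X)$. Such a relation is realised by a map to $X$ of a sphere with one hole for each factor, which sends the boundary circles to those loops. Its class $Z_k$ satisfies
\[
\|Z_k\|=o(|\gamma_k|),\qquad \partial Z_k=\sum_iM_{i,k}\,\ell_i+\sum_i o(|\gamma_k|)\,e_i ,
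\]
where the first estimate is Gabai's theorem. By \eqref{e:M} and the injectivity of $\partial$, a subsequence of $Z_k/|\gamma_k|$ converges. The limit has norm zero, and its boundary is a combination of the $\ell_i$ with positive coefficients. The classes of norm zero with boundary in the span of the $\ell_i$ form a rational subspace. We approximate the limit by a rational class in this subspace and clear denominators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plateau}]
By Lemma~\ref{l:norm}, the class $Z$ is represented by an embedded oriented surface $S$ all of whose components have $\chi\geq0$. We cap off the boundary circles that are trivial in $\partial X$, innermost first. Then we join adjacent, oppositely oriented boundary circles by annuli in $\partial X$. Each new piece is pushed into the interior of $X$. These operations preserve the class and the property $\chi\geq0$. In the end, $\partial S$ consists of $d_i$ parallel copies of $\ell_i$ on each torus, all with the orientation of $\ell_i$.

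A component of $S$ that meets $\partial N_i'$ is a disc or an annulus. An annulus cannot have both boundary circles on $\partial N_i'$. They would be equally oriented, and together with an annulus in $\partial N_i'$ we would get a Klein bottle embedded in $S^3$. This proves the alternative.

If $\ell_i$ bounds a disc in $X$, then the twist is zero. It is not odd, so the multipliers are positive. The local unstable manifold then extends the disc to an embedded disc which is bounded by $P_i$ and misses the other $P_j$.
\end{proof}

\section{Negative Floquet multipliers}\label{s:neg}

The curves in \cite[Theorems~2.1 and~4.1]{KRV} are snakes with a plateau on $P$. By Corollary~\ref{c:one}, the hypotheses of the first theorem imply that $P$ is an untwisted unknot, and those of the second cannot hold in $\R^3$. The latter can also be seen directly.

Hypotheses~4.2 and~4.3 of \cite{KRV} provide a closed curve $q(\theta)$, $\theta\in\R/4\pi\Z$, which traverses $\ell(P)$, and a closed curve of parameters $\lambda(\theta)$, such that $q(\theta)\in W^s(E,\lambda(\theta))$. Near these points $W^s(E)$ is a single sheet that depends smoothly on $\lambda$. So the time which the orbit of $q(\theta)$ needs to reach a small ball about $E$ inside $W^s_{loc}(E)$ is bounded. As above, we may assume that $P$ does not move with $\lambda$. Flowing each $q(\theta)$ with the vector field $f(\cdot,\lambda(\theta))$ deforms $\ell(P)$ into that ball without meeting $P$. Hence $\lk(\ell(P),P)=0$, whereas negative multipliers make this number odd.

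The argument uses the whole loop of connections and the topology of $\R^3$. It does not affect local results near a single cycle, such as those in \cite{CKKOR}.

\section{Return map analysis}\label{s:return}

From now on we assume Hypothesis~\ref{h:loop}. We write $A\asymp B$ if $A/B$ lies between positive constants. Exponents are always evaluated at the current value of $\lambda$.

\subsubsection*{The transition maps}

Consider an orbit that enters at $(v^c,v^u)=(\varphi,y)\in\Sigma^{in}$, with $y>0$, and exits at $(v^c,v^s)=(\theta,V)\in\Sigma^{out}$. The flight time is $\theta-\varphi$. If it is large, then $y$ and $V$ are smooth functions of $(\varphi,\theta,\lambda)$, cf.\ \cite[Lemma~3.1]{KRV}. The integrals of $A^s$ and $A^u$ along the orbit are $O(\delta)$, so
\begin{equation}\label{e:P}
y=\delta e^{-\alpha(\theta-\varphi)+O(\delta)},\qquad V=\delta e^{-\beta(\theta-\varphi)+O(\delta)} .
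\end{equation}
For fixed $\varphi$ the map $\theta\mapsto y$ is injective, and for fixed $\theta$ the map $\varphi\mapsto V$ is injective, because one point determines the orbit. By \eqref{e:P} the first map is decreasing and the second is increasing. We always have $|\varphi-h^c(\lambda)|\leq1$, so that $y\asymp e^{-\alpha\theta}$ and $V\asymp e^{-\beta\theta}$.

Near $E$ we use coordinates $(\xi,u)\in\C\times\R$ in which $W^s(E)=\{u=0\}$ and $W^u(E)=\{\xi=0\}$, with $u>0$ on the branch that leads to $P$. Put $\nu=\rho/\mu$ and $\varpi=\omega/\mu$, so that $r_1=\beta\varpi$ and $r_2=\alpha\varpi/\nu$. After rescaling, the orbits in $\{|\xi|\leq1,\ 0<u\leq1\}$ satisfy
\begin{equation}\label{e:E}
\frac{d\xi}{d\log u}=(-\nu+i\varpi)\xi+R(\xi,u,\lambda),\qquad R(0,u,\lambda)=0,\quad|D_\xi R|\leq\eta(|\xi|+u),
\end{equation}
where $\eta$ is as small as we wish. Thus $|\xi|$ decreases exponentially in $\log u$, and the integral of $|D_\xi R|$ along an orbit is $O(\eta)$. An orbit that enters at $(e^{i\psi},u)$ therefore reaches the section $u=1$ at
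\begin{equation}\label{e:xi}
\xi^{out}=u^\nu e^{i\chi}\,(1+O(\eta)),\qquad\chi:=\psi+\varpi\log(1/u).
\end{equation}

The flow from $\Sigma^{out}$ to the cylinder $|\xi|=1$ is a local diffeomorphism $(\theta,V)\mapsto(\psi,u)$. It maps the graph of $g$ to $u=0$, so it has the form
\begin{equation}\label{e:U}
\psi=\Psi(\theta,V,\lambda),\qquad u=U(\theta,V,\lambda)=\sigma a\,\bigl(V+c\,(\lambda_2-z(\theta,\lambda_1))\bigr),
\end{equation}
with a smooth function $a=a(\theta,V,\lambda)>0$. Finally, the point $\xi$ of the section $u=1$ returns to $\Sigma^{in}$ at $(h^c(\lambda),\lambda_1)+\Phi(\xi,\lambda)$. Here $\Phi=(\Phi^c,\Phi^u)$ is a local diffeomorphism with $\Phi(0,\lambda)=0$. After a rotation of $\xi$ we have $\Phi^u=b(\lambda)\operatorname{Re}\xi+O(|\xi|^2)$ with $b>0$. By \eqref{e:xi}, for small $u$,
\begin{equation}\label{e:sign}
|\Phi(\xi^{out})|\leq Cu^\nu,\qquad\text{and}\qquad(-1)^k\,\Phi^u(\xi^{out})\geq C^{-1}u^\nu\quad\text{if }\chi=k\pi,\ k\in\Z .
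\end{equation}

The first lemma says that the PtoE connections arrive at $E$ in the cyclic order in which they leave $P$, or in its reverse.

\begin{Lemma}\label{l:order}
Let $x(\theta)=n\,\Psi(\theta,0,(0,z(\theta,0)))$, with $\Psi$ lifted to $\R$. Then $x(\theta+2\pi)=x(\theta)+2\pi$. Moreover, $x(\theta)<x(\theta')$ whenever $\theta<\theta'$ and $z(\theta,0)=z(\theta',0)$.
\end{Lemma}

\begin{proof}
The curve $\theta\mapsto(x(\theta),z(\theta,0))$ maps $S^1$ injectively into the cylinder $S^1\times\R$, because different PtoE connections at the same parameter value meet the circle $|\xi|=1$ in different points. At a critical point of $z(\cdot,0)$ the parameter is stationary, so $x'>0$ by the definition of $n$. Thus all horizontal tangents of the curve point to the right.

Let $\theta<\theta'$ be consecutive solutions of $z(\cdot,0)=\lambda_2$, where $\ul<\lambda_2<\ol$. Then $\theta'-\theta<2\pi$. The arc between them and the horizontal chord form a Jordan curve in the plane. At its point farthest from the chord, this curve runs to the right. So it runs to the left along the chord, which means $x(\theta)<x(\theta')$. Chaining these inequalities proves the second claim for such $\lambda_2$, and shows that $x$ has positive degree. An embedded circle in the cylinder has degree at most one, which gives the first claim. At the levels $\ul$ and $\ol$ we have $\theta'-\theta\in2\pi\Z$, and the second claim follows from the first.
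\end{proof}

In particular, $\Psi=n\theta+O(1)$.

\subsubsection*{The winding of two orbits}

Call a point $p=(\varphi,y)\in\Sigma^{in}$ {\sl admissible} if $|\lambda_1|\leq\epsilon$, $|\varphi-h^c(\lambda)|\leq1$, $y>0$, its exit phase $\theta$ satisfies \eqref{e:near}, and $u\geq0$. Let $Tp$ be its return point, where $Tp:=(h^c(\lambda),\lambda_1)$ if $u=0$. We identify $p$ with the complex number $\varphi-i\sigma y$.

Consider all triples $(p,p',\lambda)$, where $p\neq p'$ are admissible at $\lambda$ and $u,u'$ are not both zero. For two continuous nonvanishing complex functions on this set, we write $A\sim B$ if $A/B$ has a bounded continuous argument. This is the case, for example, if $A$ and $B$ never point in opposite directions. Put
\[
\Theta(\theta,\theta')=\min(\theta,\theta')\quad\text{if }\sigma=1,\qquad\quad\Theta(\theta,\theta')=\max(\theta,\theta')\quad\text{if }\sigma=-1 .
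\]

\begin{Lemma}\label{l:wind}
Let $n=1$ and let $\epsilon$ be small. Then
\[
Tp-Tp'\sim e^{i\Omega}\,(p-p'),\qquad\Omega:=\Theta(\theta,\theta')+\varpi\log\frac1{\max(u,u')} .
\]
\end{Lemma}

\begin{proof}
{\sl Step 1: the passage near $P$.} By the monotonicity of $y$, the vectors $(\varphi-\varphi',y-y')$ and $(\varphi-\varphi',\theta'-\theta)$ are never opposite. A quarter turn takes the latter to $(\theta-\theta',\varphi-\varphi')$. By the monotonicity of $V$, this vector is never opposite to $(\theta-\theta',V-V')$. With our identification of $p$ it follows that
\[
p-p'\sim D:=\sigma(V-V')+i(\theta-\theta').
\]

{\sl Step 2: from the plane to the cylinder.} If $V=V'$, then $|\theta-\theta'|\leq2+O(\delta)<2\pi$ by \eqref{e:P}. So $D$ lies in the simply connected domain $\C\setminus\{it:|t|\geq2\pi\}$, on which $(e^D-1)/D$ has no zeros. Consider the continuous argument of this function that vanishes at $D=0$. It is bounded for $\operatorname{Re}D\leq0$. For $\operatorname{Re}D>0$ it equals $\operatorname{Im}D+O(1)$, as we see by writing $e^D-1=e^D(1-e^{-D})$. By \eqref{e:P}, the orbit with the larger value of $\sigma V$ has the exit phase $\Theta+O(1)$. Hence
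\[
e^{i\theta'}(e^D-1)\sim e^{i\Theta}D .
\]

{\sl Step 3: from $P$ to $E$.} Put $w=\sigma(V-g(\theta,\lambda))$, and
\[
D_1=(w-w')+i(\theta-\theta'),\qquad D_2=(u-u')+i(\psi-\psi').
\]
We claim that the segments $[D,D_1]$ and $[D_1,D_2]$ avoid $2\pi i\Z$. For the first segment, note that $\theta-\theta'\in2\pi\Z$ implies $D_1=D$, and that the two exit points are different.

Suppose that the claim fails for the second segment, for a sequence of triples with $\epsilon\to0$. By Lemma~\ref{l:order} we may shift $\theta$ and $\theta'$ separately by multiples of $2\pi$, so that the segment contains $0$ and $\theta\in[0,2\pi]$. Then $\theta'$ is bounded too. Along a subsequence we obtain limits with $w=w'=0$, $\lambda_1=0$ and $z(\theta,0)=z(\theta',0)=\lambda_2$. If the limits of $\theta$ and $\theta'$ differ, then $\operatorname{Im}D_1$ and $\operatorname{Im}D_2$ have the same sign by Lemma~\ref{l:order}, a contradiction. If they agree, then $D_2=(J+o(1))D_1$, where $J$ is the derivative of $(w,\theta)\mapsto(u,\psi)$ at the limit point. The matrix $J$ is triangular, and its diagonal is positive because $n=1$. So it has no negative eigenvalue, which is again a contradiction.

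Both segments have bounded length and bounded real part. Along such a segment the argument of $e^{(\cdot)}-1$ changes by a bounded amount, since each nearby zero contributes less than $\pi$. Thus $e^D-1\sim e^{D_2}-1$. With $\zeta=e^{u+i\psi}$ and $\psi'=\theta'+O(1)$, we have shown so far that
\[
\zeta-\zeta'\sim e^{i\theta'}(e^{D_2}-1)\sim e^{i\Theta}(p-p').
\]

{\sl Step 4: the passage near $E$.} Let $\xi_*$ and $\xi_*'$ be the positions of the two orbits at the height $\max(u,u')$. An orbit with $u=0$ is replaced here by $W^u(E)$, on which $\xi=0$; this preserves continuity. If $u>u'$, then $\xi_*=e^{i\psi}$ and $|\xi_*'|<1$. So both $\xi_*-\xi_*'$ and $\zeta-\zeta'$ make an angle smaller than $\pi/2$ with $e^{i\psi}$. The case $u<u'$ is symmetric, and for $u=u'$ the two differences are positive multiples of each other. Hence $\xi_*-\xi_*'\sim\zeta-\zeta'$.

From this height on, the difference of the two orbits solves a linear equation in $\log u$. By \eqref{e:E}, its coefficient is $-\nu+i\varpi$ plus a term with bounded integral. Therefore
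\[
\xi^{out}-\xi'^{\,out}\sim e^{i\varpi\log(1/\max(u,u'))}(\xi_*-\xi_*')\sim e^{i\Omega}(p-p').
\]

{\sl Step 5: from $E$ to $P$.} The last relation shows that $p\mapsto\xi^{out}$ preserves orientation. So does $T$, being a return map of a flow in $\R^3$. Hence $\Phi$ preserves orientation, and $D_\xi\Phi(0,\lambda)$ is a rotation times a positive definite matrix. The angle of rotation lifts continuously to the rectangle $Q$. This gives $Tp-Tp'\sim\xi^{out}-\xi'^{\,out}$.
\end{proof}

For an $N$-homoclinic orbit we denote the data of the $j$th passage by $p_j=(\varphi_j,y_j)$, $\theta_j$, $V_j$, $\psi_j$, $u_j$, $\chi_j$ and $\xi_j^{out}$. Then $u_j>0$ for $j\leq N-2$, and $u_{N-1}=0$.

\begin{Lemma}\label{l:bound}
Let $n=1$, and let $\cC\subset\cH_N(\epsilon)$ be connected, with $N\geq2$. Then $\Theta(\theta_i,\theta_j)$ is bounded on $\cC$ for all $i\neq j$, and $u_0,\dots,u_{N-2}$ are bounded away from zero on $\cC$.
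\end{Lemma}

\begin{proof}
The points $p_j$ are distinct and admissible, and $Tp_j=p_{j+1}$ with indices modulo $N$. So for $1\leq k\leq N-1$,
\[
\prod_{j}\frac{Tp_j-Tp_{j+k}}{p_j-p_{j+k}}=1 .
\]
By Lemma~\ref{l:wind}, the sum $\sum_j\Omega(p_j,p_{j+k})$ differs by a bounded amount from a continuous function with values in $2\pi\Z$. That function is constant on $\cC$. Both terms in each $\Omega$ are positive, so each of them is bounded. The pairs that contain the index $N-1$ give the bound on the $u_j$.
\end{proof}

\section{Nonsnaking and snaking of multi-around orbits}\label{s:multi}

We now prove Theorem~\ref{t:multi}. For small $\lambda_1$ let $z_{min}(\lambda_1)$ and $z_{max}(\lambda_1)$ be the extreme values of $z(\cdot,\lambda_1)$. By Hypothesis~\ref{h:loop}\,(iv) they are attained at points that depend continuously on $\lambda_1$. With $\varphi_0=h^c(\lambda)$ and $U_j=U(\theta_j,V_j,\lambda)$, the $N$-homoclinic orbits are the solutions of
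\begin{align}
\lambda_1-y_0&=0,\label{e:1}\\
\varphi_{j+1}-h^c(\lambda)-\Phi^c(\xi_j^{out},\lambda)&=0,\label{e:2}\\
y_0-y_{j+1}+\Phi^u(\xi_j^{out},\lambda)&=0,\label{e:3}\\
U_j-u_j&=0,\label{e:4}\\
U_{N-1}&=0,\label{e:5}
\end{align}
where $0\leq j\leq N-2$ and $u_j>0$.

\begin{proof}[Proof of Theorem~\ref{t:multi}\,(ii)]
Let $\cC$ be a component of $\cH_N(\epsilon)$. By Lemma~\ref{l:bound}, its subsets on which all $\theta_j$ are bounded have compact closure in $\cC$. For $\sigma=-1$ the same lemma bounds all $\theta_j$, and we are done. So let $\sigma=1$ and $\Delta>1$.

Suppose that $\theta_j$ is unbounded for some $j\leq N-2$. By connectedness there are points of $\cC$ with arbitrarily large $\theta_j$ and $z(\theta_j,\lambda_1)=z_{max}$. At these points $U_j>0$ and $U_{N-1}=0$ give
\[
-V_j/c(\theta_j,\lambda)<\lambda_2-z_{max}\leq\lambda_2-z(\theta_{N-1},\lambda_1)=-V_{N-1}/c(\theta_{N-1},\lambda).
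\]
Hence $V_{N-1}\leq CV_j$ and $\theta_{N-1}\geq\theta_j-C$. This contradicts the bound on $\min(\theta_j,\theta_{N-1})$. So $\theta_0,\dots,\theta_{N-2}$ are bounded.

Suppose now that $\theta_{N-1}$ is unbounded. Since $\Delta>1$, there is $\lambda_2^\circ\in(\ul,\ol)$ with $r_2(0,\lambda_2^\circ)<r_1(0,\ul)$. Take a point $A\in\cC$ at which $\theta_{N-1}$ is very large and $z(\theta_{N-1},\lambda_1)=z_{min}$. Let $I$ be the component of $\{\theta\in\R:z(\theta,0)\leq\lambda_2^\circ\}$ that contains this value of $\theta_{N-1}$. The set $\cC\cap\{\theta_{N-1}\in I\}$ is compact. Its component $\cK$ through $A$ contains a point $B$ with $\theta_{N-1}\in\partial I$. Otherwise some neighbourhood of $\cK$ in this set would be compact, open and closed in $\cC$.

On $\cK$ we have $\lambda_2\leq\lambda_2^\circ+O(\epsilon)$. By \eqref{e:near}, no $\theta_j$ reaches a global maximum of $z$, so each $\theta_j$ varies by $O(1)$ on $\cK$. Here and below the constants do not depend on $N$, $\cC$ or $\epsilon$.

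We claim that there is a constant $q<1$ such that, for $j\leq N-2$,
\begin{equation}\label{e:claim}
|y_{j+1}-y_0|\geq y_0/2\ \text{ on }\cK\qquad\Longrightarrow\qquad\theta_j\leq q\,\theta_0+C\ \text{ on }\cK .
\end{equation}
Under this assumption $\Phi^u(\xi_j^{out})$ does not vanish on $\cK$, by \eqref{e:3}. By \eqref{e:sign}, $\chi_j$ varies by at most $2\pi$. Hence $\varpi\log(1/u_j)=\chi_j-\psi_j$ varies by $O(1)$. At the point $A$ we have $\lambda_2<z_{min}$, so that $u_j\leq CV_j$ by \eqref{e:U}. At the point $B$ we use $y_0\leq Cu_j^\nu$, which follows from \eqref{e:3} and \eqref{e:sign}. These two inequalities read
\[
\varpi\log(1/u_j)\geq r_1\theta_j-C\quad\text{at }A,\qquad\quad\varpi\log(1/u_j)\leq r_2\theta_0+C\quad\text{at }B .
\]
The parameter values at $A$ and $B$ are within $O(\epsilon)$ of $(0,\ul)$ and $(0,\lambda_2^\circ)$. This proves \eqref{e:claim}.

The assumption of \eqref{e:claim} holds for $j=N-2$, because $\theta_0$ is bounded and $\theta_{N-1}$ is very large. If $j\geq1$, the conclusion and $\theta_0\geq1/\epsilon$ imply $y_j\geq2y_0$, so the assumption holds for $j-1$. We arrive at $\theta_0\leq q\theta_0+C$, which is false for small $\epsilon$.
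\end{proof}

For the existence statements we use the following form of the Leray--Schauder continuation principle \cite{Ma}. Let $F:[0,1]^d\times[t_0,\infty)\to\R^d$ be continuous. Suppose that each component $F_i$ is positive on one of the two faces belonging to the $i$th variable, and negative on the other. Then the zero set of $F$ contains a closed connected set that meets every slice $t={\rm const}$. For a single slice this is the Poincar\'e--Miranda theorem.

We take $\chi_j$ as an unknown in place of $u_j$. That is, we define $u_j$ by
\begin{equation}\label{e:udef}
\varpi\log(1/u_j)=\chi_j-\Psi(\theta_j,V_j,\lambda)=\chi_j-n\theta_j+O(1).
\end{equation}
The functions $a$, $c$ and $\Psi$ are defined for $|\lambda_2-z(\theta,\lambda_1)|\leq\epsilon$. We extend them continuously by making them independent of $\lambda_2$ on either side of this range. At a solution with small $u_j$ and $V_j$, the equations \eqref{e:4} and \eqref{e:5} force $|\lambda_2-z(\theta_j,\lambda_1)|<\epsilon$. So the extension creates no false solutions.

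\begin{proof}[Proof of Theorem~\ref{t:multi}\,(iii)]
Since $\Delta<1$, we can choose numbers $0<r^+<r^-$ with
\[
r_1(0,\ul)<r^-<\min_{I_2}r_2(0,\cdot),\qquad r^+<r_1(0,\ol).
\]
Let $k$ be a large integer. Choose a global minimum point $\theta^-(\lambda_1)$ and a global maximum point $\theta^+(\lambda_1)$ of $z(\cdot,\lambda_1)$, continuous in $\lambda_1$, such that $\theta^\pm=k\pi/(1+r^\pm)+O(1)$. Then $\theta^-<\theta^+$. The continuation parameter is $\theta_{N-1}\geq k^3$. The other unknowns range over
\begin{gather*}
0\leq\lambda_1\leq1/k,\qquad z_{min}-e^{-k^2}\leq\lambda_2\leq z_{max}+e^{-k^2},\\
|\varphi_{j+1}-h^c(\lambda)|\leq1,\qquad k\pi\leq\chi_j\leq(k+1)\pi,\qquad\theta^-\leq\theta_j\leq\theta^+\qquad(0\leq j\leq N-2).
\end{gather*}
After an affine change of each variable this set is a cube. By \eqref{e:udef}, on the cube
\begin{equation}\label{e:ubound}
r^+\theta^+-C\leq\varpi\log(1/u_j)\leq r^-\theta^-+C .
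\end{equation}
Up to $O(1)$, the upper bound is attained for $\theta_j=\theta^-$ and the lower bound for $\theta_j=\theta^+$. In particular, for $j\leq N-2$ the numbers $y_j$, $V_j$ and $u_j$ are exponentially small in $k$ and much larger than $e^{-k^2}$. In contrast, $V_{N-1}\ll e^{-k^2}$. We check the sign conditions.

Equation \eqref{e:1} changes sign between the faces of $\lambda_1$, equation \eqref{e:2} between those of $\varphi_{j+1}$, and equation \eqref{e:5} between those of $\lambda_2$. This is immediate from the sizes just stated.

For \eqref{e:3}, the inequality $r^-<r_2$ and \eqref{e:ubound} give
\[
(y_0+y_{j+1})/u_j^\nu\leq C\exp\bigl(-(\nu/\varpi)(r_2-r^-)\theta^-\bigr)\to0\qquad\text{as }k\to\infty .
\]
By \eqref{e:sign}, the left-hand side of \eqref{e:3} has opposite signs on the two faces of $\chi_j$.

It remains to consider \eqref{e:4}. Fix $d>0$ so small that $r_1<r^-$ within the distance $2d$ of $(0,\ul)$, and $r_1>r^+$ within the distance $2d$ of $(0,\ol)$. On the face $\theta_j=\theta^-$,
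\[
U_j-u_j=aV_j+ac\,(\lambda_2-z_{min})-u_j .
\]
If $\lambda_2\geq\ul+d$, the middle term is positive and dominates. Otherwise $r_1<r^-$, so $u_j\ll V_j$, and the middle term is at least $-Ce^{-k^2}$. In both cases the expression is positive. On the face $\theta_j=\theta^+$,
\[
U_j-u_j=aV_j+ac\,(\lambda_2-z_{max})-u_j .
\]
If $\lambda_2\leq\ol-d$, the middle term is negative and dominates. Otherwise $r_1>r^+$, so $V_j\ll u_j$, and the middle term is at most $Ce^{-k^2}$. In both cases the expression is negative.

We obtain a closed connected set of solutions on which $\theta_{N-1}$ takes all values in $[k^3,\infty)$. For large $k$ it lies in $\cH_N(\epsilon)$. On it $\lambda_1=y_0$ is bounded away from zero, and \eqref{e:5} gives the formula for $\lambda_2$. Sets with different $k$ are disjoint, since $k\pi<\chi_0<(k+1)\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:multi}\,(i)]
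Fix $\lambda_2=z(\theta^\circ,0)$, where $z_\theta(\theta^\circ,0)\neq0$, and fix $0<r<r_2(0,\lambda_2)$. For large $m$ choose an integer $k$ with $k\pi=(1+r)2\pi m+O(1)$. Let $\lambda_1$, $\varphi_{j+1}$ and $\chi_j$ range as above, and let all of $\theta_0,\dots,\theta_{N-1}$ range over a short fixed interval about $\theta^\circ$, shifted by $2\pi m$. The equations \eqref{e:1}--\eqref{e:3} change sign as before. The equations \eqref{e:4} and \eqref{e:5} change sign between the faces of the corresponding $\theta_j$, where the term $\lambda_2-z$ dominates. So there is a solution.
\end{proof}

The assumption $n=1$ cannot be dropped from part (ii). Suppose that $n=-1$ and that $r_1<1<r_2$ on $\{0\}\times I_2$. Use $\theta=\theta_{N-1}$ as the continuation parameter, and let $|\theta_j-\theta|\leq2\pi m$ and $0\leq\chi_j\leq\pi$, with $m$ large and fixed. Let $\lambda_1\geq0$ be small, let $\lambda_2$ range over a small neighbourhood of $I_2$, and let $\varphi_{j+1}$ range as before. Now \eqref{e:udef} gives $\varpi\log(1/u_j)=\theta+O(1)$, so for large $\theta$ we have $u_j\ll V_j$ and $y_0+y_{j+1}\ll u_j^\nu$. Divide \eqref{e:4} and \eqref{e:5} by their factors $ac$, and replace the first equation by the difference. On the faces $\theta_j=\theta\pm2\pi m$ the terms $\lambda_2-z$ cancel, and the sign is that of $\sigma(V_j-V_{N-1})$, which is $\mp\sigma$. The other sign conditions hold as before. Hence for both signs $\sigma$ there is a snake along which all $N$ plateaus grow together.

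\section{Verification of the hypotheses}\label{s:examples}

We show that no case of the two theorems is empty. The examples consist of linear blocks joined by flow boxes with prescribed transition maps. The vector field is extended to $\R^3$ with a cut-off function. We take $0<d\ll\delta\ll1$ and $Q=[-2d,2d]^2$.

\subsubsection*{A disc}

Use cylindrical coordinates $(r,\varphi,x_3)$ on the region $r\leq1+\delta$, $|x_3|\leq\delta$. Prescribe positive numbers $\alpha,\beta,\mu,\rho,\omega$ and signs $\sigma,n$. For $r\leq\delta$ let
\[
\dot r=-\rho r,\qquad\dot\varphi=n\omega,\qquad\dot x_3=\mu x_3 .
\]
For $|r-1|\leq\delta$ use \eqref{e:fenichel} with $A^s=A^u=0$ and $(v^c,v^s,v^u)=(\varphi,x_3,1-r)$. In between, let the orbits with $|x_3|\leq\delta/2$ run from $r=1-\delta$ to $r=\delta$ with the transition map
\begin{equation}\label{e:shift}
(\theta,x_3)\mapsto(\theta,\,x_3+\lambda_2-d\cos\theta).
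\end{equation}
Finally, a thin flow box outside the region leads the half-axis $\sigma x_3>0$ to the point $(v^c,v^s,v^u)=(0,\delta,\lambda_1)$.

Then Hypothesis~\ref{h:loop} holds with $h^c=0$, $c=1$ and $z=d\cos\theta$. The signs are the prescribed ones, and $\Delta=\beta\rho/(\alpha\mu)$ is arbitrary. The one-homoclinic orbits form the curve
\[
\lambda(\theta)=(\delta e^{-\alpha\theta},\ d\cos\theta-\delta e^{-\beta\theta}),\qquad\theta\gg1 .
\]
This snake realises alternative (i) of Theorem~\ref{t:plateau}.

\subsubsection*{An annulus}

Take any smoothly embedded annulus in $\R^3$, and write it as $\{0\leq r\leq1,\ x_3=0\}$ in coordinates $(\varphi,r,x_3)$ on a neighbourhood. Let
\[
(\dot\varphi,\dot r,\dot x_3)=(1,\,r,\,-x_3)\quad\text{for }|r|\leq\delta,\qquad\quad(\dot\varphi,\dot r,\dot x_3)=(-1,\,1-r,\,x_3)\quad\text{for }|r-1|\leq\delta .
\]
The boundary circles $P_1$ and $P_2$ are periodic orbits of saddle type. Let \eqref{e:shift} be the transition map from $r=\delta$ to $r=1-\delta$. Place a hyperbolic equilibrium $E$ with $\dim W^u(E)=1$ elsewhere. One flow box leads a branch of $W^u(E)$ to the point $(\varphi,r,x_3)=(0,\lambda_1,\delta)$. A second one leads a short segment $\{\varphi=0,\ x_3=\delta\}$ about $r=1$ into $W^s(E)$.

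Now let $\lambda=(\delta e^{-\tau},\,d\cos\tau)$ with $\tau\gg1$. The unstable manifold of $E$ spends the time $\tau$ near $P_1$, and it arrives near $P_2$ with $(\varphi,x_3)=(\tau,\delta e^{-\tau})$. It spends the time $\tau$ there as well, leaves with $\varphi=0$, and converges to $E$. This is a snake with a plateau on $P_1\cup P_2$. It realises alternative (ii) of Theorem~\ref{t:plateau}, with arbitrary knot type and arbitrary twisting of the annulus.

\section{Discussion and conclusion}

In three dimensions, hyperbolic snaking is subject to strong topological constraints. A persistent horseshoe can carry a plateau only on finitely many of its periodic orbits, and these must span discs or annuli. Knotted or twisted orbits can take part only together with a second orbit. Where the primary snake exists and $E$ is a co-rotating saddle-focus, the sign $\sigma$ and the ratio $\Delta$ decide whether it is the only snake near the cycles or one of infinitely many.

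Lemma~\ref{l:order} does not use that $E$ is a focus. If the stable eigenvalues are real and distinct, it shows that the direction in which the primary snake enters $E$ turns once around with each winding about $P$. This direction crosses the strong stable manifold again and again, so the snake contains infinitely many orbit flips.

Several questions remain open. Theorem~\ref{t:plateau} says nothing about plateaus that are not uniformly hyperbolic, or that lose hyperbolicity as the parameters oscillate. We do not know whether such a plateau can have positive entropy. Theorem~\ref{t:multi} leaves out the borderline case $\sigma=1$, $\Delta=1$, and its snakes are obtained as connected sets, which we have not shown to be smooth curves. We have not classified the multi-around branches for real eigenvalues or for $n=-1$. In the latter case the two terms of the winding $\Omega$ have opposite signs, and the end of Section~\ref{s:multi} shows that they can balance each other along a snake.

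\end{document}
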